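\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\newtheorem{qu}[prop]{Question}
\newtheorem{remark}[prop]{Remark}

\begin{document}
\title[Approximating shortest untanglings]{Shortest untanglings of plane curves are hard to approximate within a polynomial factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the least number of homotopy moves needed to untangle a closed plane curve with $n$ crossings is NP-hard to approximate within a factor~$n^{1/100}$. The same holds for contractible curves on any oriented surface, for monotone homotopies, and when only triple point moves are counted.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{untangling problem} asks how quickly a closed curve drawn in the plane can be deformed into a simple one. Our curves are generic: their only singularities are finitely many transverse double points, called \emph{crossings}. A generic deformation alters the picture by a finite sequence of \emph{homotopy moves}, which are the following operations and their inverses:
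\begin{itemize}
\item the move $1\to 0$ removes an empty monogon;
\item the move $2\to 0$ removes an empty bigon;
\item the move $3\to 3$ flips an empty triangle, passing through a triple point.
\end{itemize}
A sequence of moves \emph{untangles} a curve~$\gamma$ if it ends with a simple curve. It is \emph{monotone} if no move increases the number of crossings. We write $H(\gamma)$ for the length of a shortest sequence untangling~$\gamma$.

The worst case behaviour of~$H$ is well understood. If $\gamma$ has $n$ crossings, then clearly $H(\gamma)\geqslant n/2$. The bound $H(\gamma)=O(n^2)$ is implicit in the work of Steinitz on convex polyhedra~\cite{steinitz}. Chang and Erickson~\cite{ce} gave a polynomial time algorithm which uses $O(n^{3/2})$ moves. They also showed, by means of the \emph{defect} invariant of Aicardi and Arnold~\cite{aicardi,arnold}, that some curves need that many. For an individual curve, their algorithm is thus within a factor $O(\sqrt n)$ of the optimum. If the move $3\to3$ is forbidden, one can do much better: by a theorem of Khovanov~\cite{khovanov}, a curve which can be untangled without it can be untangled by greedily removing monogons and bigons.

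This leaves the question whether a nearly shortest untangling of a given curve can be found efficiently, say within a constant or a polylogarithmic factor. We show that a polynomial loss is unavoidable, unless $\mathrm P=\mathrm{NP}$.

\begin{thm}\label{T:main}
There is a polynomial time algorithm which associates to every Boolean formula~$\varphi$ in conjunctive normal form a closed plane curve~$\gamma$ and a positive integer~$M$ with the following properties, where $n$ is the number of crossings of~$\gamma$.
\begin{itemize}
\item[(i)] If $\varphi$ is satisfiable, then $\gamma$ can be untangled by a monotone sequence of at most~$M$ moves.
\item[(ii)] If $\varphi$ is not satisfiable, then every sequence untangling~$\gamma$ contains more than $n^{1/100}M$ moves $3\to3$. This remains true if the plane is embedded in an arbitrary oriented surface and the moves take place in that surface.
\end{itemize}
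In particular, it is NP-hard to approximate $H(\gamma)$ within a factor $n^{1/100}$.
\end{thm}

The same conclusion follows for the length of a shortest monotone untangling, for the least number of triple points in an untangling, and for the analogues of these quantities on the sphere or on any other oriented surface. Moreover, unless $\mathrm P=\mathrm{NP}$, no lower bound for~$H$ which can be computed in polynomial time, as the defect can, is always accurate within a factor~$n^{1/100}$.

The closest published results that we know of concern Reidemeister moves. Koenig and Tsvietkova~\cite{kt} proved an NP-hardness theorem for the number of Reidemeister moves between link diagrams. De Mesmay, Rieck, Sedgwick and Tancer~\cite{mrst} proved that it is NP-hard to determine the number of moves needed to untangle a diagram of the unknot. Legrand-Duchesne, Rai and Tancer~\cite{lrt} showed that the latter problem is W[P]-complete when it is parameterized by the excess over the trivial bound~$n/2$. These results do not descend to curves, because forgetting which strand passes over which makes more moves available. They also concern the exact optimum. For Theorem~\ref{T:main} we need curves for which $H(\gamma)$ is much larger than~$n$, for a reason which is hard to detect.

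We obtain such curves from circuits. A \emph{monotone circuit}~$\Phi$ consists of variables and of an ordered list of gates. Each gate has the form $a\vee b$ or $a\wedge b$, where $a\neq b$ are variables or earlier gates, and one gate is designated as the output. The \emph{size} of~$\Phi$ is the total number of variables and gates. A set~$T$ of variables \emph{satisfies}~$\Phi$ if the output is true when exactly the variables of~$T$ are true. Let $\mu(\Phi)$ be the least cardinality of a satisfying set. Most of our work goes into the next statement, which says that untangling can simulate this optimization problem with only a constant loss.

\begin{thm}\label{T:curve}
There is a positive integer $c$ with the following property. Given a monotone circuit~$\Phi$ of size~$m$ and integers $1\leqslant k\leqslant\ell$, one can construct, in time polynomial in $m$ and~$\ell$, a closed plane curve~$\gamma$ with $n\leqslant c\,m^2\ell^2$ crossings such that
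\begin{itemize}
\item[(i)] $\gamma$ can be untangled by a monotone sequence of at most $4k^3\mu(\Phi)+n$ moves;
\item[(ii)] every sequence untangling~$\gamma$, in any oriented surface containing the plane, contains at least $\frac1{60}\min\{k^3\mu(\Phi),\,k^2\ell\}$ moves $3\to3$.
\end{itemize}
\end{thm}

The curve is built from long thin discs, each of which encloses crossings between some of the others. A disc can be withdrawn cheaply once these crossings have gone. This mechanism is a relative of the Borromean doodle of Fenn and Taylor~\cite{ft}, and a flat counterpart of the Borromean and Brunnian rings which encode logical implications in~\cite{mrst,lrt}. Our curve runs around each disc at least~$k$ times. Forcing a disc over a crossing then costs on the order of~$k^3$ moves, as for the flat torus knots of~\cite{ce}. The difficulty is to rule out every cheaper homotopy. We do so by choosing at random one turn around each disc, and by following the crossings between the chosen turns through the homotopy.

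The problem of approximating $\mu(\Phi)$ was studied by Alekhnovich, Buss, Moran and Pitassi~\cite{abmp}. Dinur and Safra~\cite{ds} proved that it is NP-hard within a factor $2^{(\log m)^{1-o(1)}}$. We need a polynomial factor, so we include a direct proof of the following auxiliary statement. The proof combines fingerprints, in the spirit of Karp and Rabin~\cite{kr}, with the idea that short lists of local solutions which are perfectly consistent must come from a global solution. That idea underlies the combinatorial gap theorem of Barto and Kozik~\cite{bk}.

\begin{thm}\label{T:circuit}
Let $\varphi$ be a formula in conjunctive normal form with $\nu$ variables and between $1$ and~$\nu$ clauses, and let $K$ be a positive integer. In time polynomial in $\nu$ and~$K$, one can construct a positive integer $q\leqslant16\nu K^2$ and a monotone circuit~$\Phi$ of size $O(\nu q^6)$ such that $\mu(\Phi)\leqslant\nu q$ if $\varphi$ is satisfiable, and $\mu(\Phi)>Kq/2$ otherwise.
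\end{thm}

The two constructions fit together as follows.

\medskip
\noindent{\bf REDUCTION:}\\
INPUT: a formula $\varphi$ in conjunctive normal form, with at least one clause.\\
OUTPUT: a closed plane curve $\gamma$ and an integer $M$.
\begin{itemize}
\item[(1)] Add unused variables to~$\varphi$ until their total number~$\nu$ exceeds both the number of clauses and a suitable absolute constant.
\item[(2)] Apply Theorem~\ref{T:circuit} with $K=\nu^{20}$. This gives an integer~$q$ and a circuit~$\Phi$, of size~$m$.
\item[(3)] Apply Theorem~\ref{T:curve} to~$\Phi$ with $k=c\,m^2K^2q^2$ and $\ell=Kqk$. This gives a curve~$\gamma$.
\item[(4)] Return $\gamma$ and $M=5\nu qk^3$.
\end{itemize}
\medskip

Section~\ref{S:prereq} explains how a homotopy matches up the crossings of a curve. Section~\ref{S:curve} contains the construction of~$\gamma$ and the proof of Theorem~\ref{T:curve}. Theorems~\ref{T:circuit} and~\ref{T:main} are established in Section~\ref{S:final}.

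\section{Prerequisites on curves and homotopies}\label{S:prereq}

Here we fix our vocabulary and extract from an untangling sequence the combinatorial data used in the lower bound. The underlying object is classical: it is the double decker set of the homotopy, see~\cite{cs}.

\subsection{Passages and moves}

Let $\gamma\colon S^1\to\Sigma$ be a generic closed curve in an oriented surface. For algorithmic purposes, a plane curve is given by the associated $4$-regular plane graph, with its outer face.

\begin{defi}
The two points of~$S^1$ which are mapped to a crossing~$y$ are the \emph{passages} of~$y$. The \emph{sign} of a passage is $+$ if the other strand crosses the strand through this passage from right to left, and $-$ otherwise.
\end{defi}

The two passages of a crossing have opposite signs. The moves act on the cyclic sequence of passages as follows.
\begin{itemize}
\item A move $1\to0$ deletes the two passages of one crossing. They are adjacent and have opposite signs.
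\item A move $2\to0$ deletes two pairs of adjacent passages, one pair on each side of the bigon. Each pair contains one passage of each of the two crossings, and its members have opposite signs.
\item A move $3\to3$ transposes three disjoint pairs of adjacent passages, and changes no sign.
\end{itemize}

\subsection{Traces}

The next lemma records all that we shall need to know about an arbitrary untangling.

\begin{lem}\label{L:traces}
Consider a sequence of moves untangling~$\gamma$, of which $L$ are moves $3\to3$. There exist
\begin{itemize}
\item an involution $u\mapsto u^*$, without fixed points, of the set of passages of~$\gamma$,
\item for every passage $u$, a closed arc $I(u)\subset S^1$ with endpoints $u$ and~$u^*$,
\item for every crossing $y$ of $\gamma$, an integer $h(y)$, called its \emph{height},
\item a set $\mathcal P$ of at most $12L$ unordered pairs of crossings of $\gamma$,
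\end{itemize}
with the following properties.
\begin{itemize}
\item[(i)] The passages $u$ and $u^*$ have opposite signs.
\item[(ii)] If $u,v$ are the passages of a crossing~$y$, then $u^*,v^*$ are the passages of a crossing, denoted~$y^*$.
\item[(iii)] Let $y\neq z$ be crossings with $\{y,z\}\notin\mathcal P$. Let $u$ be a passage of~$z$, and let $v$ be a passage of~$y$ in the interior of~$I(u)$. Then $v^*$ is in the interior of~$I(u)$ as well, and $h(y)<h(z)$.
\end{itemize}
\end{lem}

\begin{proof}
Let the moves take place at times $1,\ldots,t$. In the cylinder $S^1\times[0,t+1]$, plot the positions of the passages of the moving curve against time. By the description above, we obtain an immersed compact $1$-manifold. It has a local maximum wherever two passages are deleted, a local minimum wherever two are created, and three transverse double points for each move $3\to3$. The final curve is simple, so the boundary of this $1$-manifold consists of the passages of~$\gamma$, at time~$0$.

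Call \emph{trace} of~$u$ the component starting at~$u$, and let $u^*$ be its other endpoint. Along a trace, the sign changes exactly when the direction of time does. This proves~(i).

Exchanging the two passages of each crossing, at each moment, defines a time-preserving involution of the abstract $1$-manifold. If $u,v$ are the passages of~$y$, it sends the trace of~$u$ to the trace of~$v$. This proves~(ii). It also shows that these two traces reach the same maximal time, which we take as~$h(y)$.

Let $\mathcal P$ consist of the pairs $\{y,z\}$ such that the trace of some passage of~$y$ and the trace of some passage of~$z$ are distinct and intersect. There are $3L$ double points, and a trace has two endpoints, so $|\mathcal P|\leqslant 4\cdot3L$.

The trace~$\tau$ of~$u$ can be closed up by either of the two arcs of $S^1\times\{0\}$ between $u$ and~$u^*$. The winding numbers of the two resulting loops around the cylinder differ by one. Let $I(u)$ be the arc which gives an even winding number, and let $\lambda$ be the corresponding loop.

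In the situation of~(iii), the trace~$\tau'$ of~$v$ is distinct from~$\tau$, hence disjoint from it. Cap off the top of the cylinder to obtain a disc. Two paths in a disc whose endpoints alternate on the boundary must meet, so $v^*$ lies in the interior of~$I(u)$. Suppose that $h(y)\geqslant h(z)$. Prolong the cylinder a little below time~$0$, and consider the path which rises from the new bottom to~$v$, follows~$\tau'$ until it reaches time~$h(z)$, and then rises vertically to the top. This path crosses~$\lambda$ exactly once, at~$v$. That is impossible, since $\lambda$ has even winding number.
\end{proof}

\section{Proof of Theorem \ref{T:curve}}\label{S:curve}

We fix a monotone circuit~$\Phi$ of size~$m$, with output gate~$g_0$, and integers $1\leqslant k\leqslant\ell$. We first describe which discs are to enclose which crossings, and then draw the curve. Parts (i) and~(ii) of the theorem are Propositions~\ref{P:upper} and~\ref{P:lower}.

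\subsection{Indices and pegs}

The discs will be labelled by \emph{indices}. Each index has a sign, and is either \emph{light} or \emph{heavy}. Put $f=3m+20$. The indices are:
\begin{itemize}
\item for each variable $x$, three light indices $x,x',x''$, of sign $+$;
\item for each gate $g$, a heavy index $g$, of sign $+$;
\item for each sign $\varepsilon$, heavy indices $Q^\varepsilon_1,Q^\varepsilon_2,Q^\varepsilon_3$ and $F^\varepsilon_{j,a}$ ($1\leqslant j\leqslant4$, $1\leqslant a\leqslant f$), of sign~$\varepsilon$.
\end{itemize}
The indices of the third kind are called \emph{frames}, and the six frames~$Q^\varepsilon_i$ are called \emph{rails}. There are at most $3m+6+8f\leqslant\binom f2$ indices. We can therefore assign to each index~$B$ a pair of integers $1\leqslant a(B)<b(B)\leqslant f$, different indices receiving different pairs.

A \emph{peg} is a symbol $[A,A';B]$ formed from three distinct indices. We call $A$ and~$A'$ its \emph{supports} (their order is irrelevant), and $B$ its \emph{holder}. It will be a place where the discs of $A$ and~$A'$ cross each other inside the disc of~$B$. We use the following pegs.
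\begin{itemize}
\item[(P1)] Each index $B$, of sign $\varepsilon$, has a \emph{base peg} $[Q,Q';B]$, where $Q,Q'$ are two rails of sign~$\varepsilon$ different from~$B$.
\item[(P2)] This base peg comes with four \emph{anchors}
$$[R_j,\,F^{-\varepsilon}_{j,a(B)};\,F^{-\varepsilon}_{j,b(B)}],\qquad j=1,\ldots,4,$$
where $R_1=R_2=Q$ and $R_3=R_4=Q'$.
\item[(P3)] Each variable $x$ gives three pegs $[x',x'';x]$, $[Q_1^-,Q_2^-;x']$ and $[Q_1^-,Q_2^-;x'']$.
\item[(P4)] Each gate $g=a\vee b$ gives a peg $[a,b;g]$. Each gate $g=a\wedge b$ gives two pegs $[a,Q^-_1;g]$ and $[b,Q_1^-;g]$.
\item[(P5)] Each frame $F$, of sign $\varepsilon$, gives a peg $[g_0,Q_1^{-\varepsilon};F]$.
\end{itemize}
The pegs held by~$B$, other than its base peg, are the \emph{locks} of~$B$. The pegs (P3)--(P5) carry the logic of the circuit. The purpose of (P1) and~(P2) is to prevent a homotopy from exploiting the places where the discs are joined into a single curve.

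\begin{remark}\label{R:distinct}\rm
Inspection of the list shows that no two pegs have both the same holder and the same supports. Moreover, a base peg and its four anchors involve eleven distinct indices: $B$, $Q$, $Q'$ and eight frames of the opposite sign.
\end{remark}

\subsection{Drawing the curve}

We place disjoint round discs, called \emph{boxes}, in a horizontal row.

Each peg of type (P3), (P4) or (P5) receives a box containing three diameters, labelled by its three indices. The peg is identified with the centre.

Each index~$B$ also receives a box, whose centre is the base peg $[Q,Q';B]$. It contains two perpendicular diameters, labelled $Q$ and~$Q'$, and the radius bisecting one of the four sectors, labelled~$B$. The opposite radius is called \emph{free}, and nothing is drawn on it for now. We place the four anchors near the four ends of the diameters, the $j$th one on the diameter labelled~$R_j$. Through each anchor we draw two short chords, labelled by its other two indices, which meet nothing else. By Remark~\ref{R:distinct}, no label occurs twice in a box.

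For each index~$B$, we join the segments labelled~$B$ into a simple polygonal arc, the \emph{spine} of~$B$, by paths outside the boxes. We require that
\begin{quote}
the spine starts at the base peg of~$B$, then passes through all pegs supported by~$B$, and only afterwards through the locks of~$B$.
\end{quote}
This can be done as follows. The spine leaves its own box upwards and runs to the left end of the row. It returns from left to right at a smaller height above the row, passing underneath its own box, and dipping through each box in which $B$ is a support. Finally it runs from right to left below everything drawn so far, rising through each box which contains a lock of~$B$. Its last point is called its \emph{tip}.

We also draw a simple closed polygon~$\beta$, which enters no box, and which touches the box of each index at the end of the free radius. For this we let $\beta$ run above the row and dip down to each of these points. The spines and~$\beta$ can be drawn with $O(m)$ segments in total. After a small perturbation, their intersections outside the boxes are $O(m^2)$ transverse double points.

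Let $D_B$ be the union of a thin band around the spine of~$B$ and of small round discs, called \emph{bulges}, centred at the pegs held by~$B$. The width of the bands is chosen much smaller than the radius of the bulges. Then $D_B$ is a topological disc. We orient its boundary~$\Gamma_B$ counterclockwise if $B$ has sign~$+$, and clockwise otherwise. The point~$e_B$ where $\Gamma_B$ meets the free radius of the box of~$B$ is the \emph{cut point} of~$B$. It belongs to no other disc~$D_A$.

At a peg $[A,A';B]$, the bands of $A$ and~$A'$ overlap in a small parallelogram. We call it the \emph{square} of the peg, and its four vertices the \emph{corners} of the peg. If $[Q,Q';B]$ is a base peg, the eight points where the boundary of its bulge meets $\Gamma_Q\cup\Gamma_{Q'}$ are the \emph{collar crossings} of~$B$.

\begin{lem}\label{L:picture}
The curves $\Gamma_B$ have the following properties.
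\begin{itemize}
\item[(i)] The square of a peg $[A,A';B]$ lies in the interior of~$D_B$, and meets no curve $\Gamma_C$ with $C\neq A,A'$. Its corners are the only points of $\Gamma_A\cap\Gamma_{A'}$ in~$D_B$.
\item[(ii)] Suppose that two corners of this peg lie on opposite sides of the band of~$A$. The segment between them cuts $D_A$ into two discs. One of these contains~$e_A$, and the other contains the squares of all locks of~$A$ in its interior.
\item[(iii)] Let $[Q,Q';B]$ be a base peg. Starting from~$e_B$ in either direction along~$\Gamma_B$, the first four crossings are collar crossings of~$B$, two with~$\Gamma_Q$ and two with~$\Gamma_{Q'}$.
\item[(iv)] Each collar crossing of~$B$ with~$\Gamma_Q$ lies in the interior of an arc $J\subset\Gamma_Q\setminus\{e_Q\}$ which joins a corner of the base peg of~$B$ to a corner of one of its anchors. The arc~$J$ is disjoint from~$\beta$, and all other curves meeting~$J$, including those through its endpoints, cross~$\Gamma_Q$ there in the same direction. The same holds for~$Q'$.
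\end{itemize}
\end{lem}

\begin{proof}
(i) The first sentence holds because the bands are much thinner than the bulges. Three discs can only meet near a peg involving their three indices. If $B$ is a support of such a peg, then the other two curves cross on the boundary of the bulge, away from the band of~$B$. If $B$ is the holder, then the peg is the given one, by Remark~\ref{R:distinct}.

(ii) This follows from the order in which the spine of~$A$ visits its pegs.

(iii) The band of~$B$ leaves the bulge through the sector opposite to~$e_B$. On the way to this sector we cross the band of each of the two rails once.

(iv) Follow the relevant side of the band of~$Q$ outwards from the centre of the box, and let $\varepsilon$ be the sign of~$B$. We leave~$D_{Q'}$ at a corner of the base peg, and then leave~$D_B$ at the collar crossing. Next we enter the disc of the holder of the anchor. Finally we enter the disc of its second support, at a corner of the anchor. There are no other crossings on this arc. The two discs which we leave have sign~$\varepsilon$, and the two which we enter have sign~$-\varepsilon$. So the four crossings have the same direction.
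\end{proof}

We now define~$\gamma$. Put $w_B=k$ if $B$ is light, and $w_B=\ell$ if $B$ is heavy. Replace each~$\Gamma_B$ by $w_B$ very close parallel copies, all oriented like~$\Gamma_B$. Each crossing of $\Gamma_A$ with~$\Gamma_B$ thus becomes a grid of $w_Aw_B$ crossings, which are said to be of \emph{type} $\{A,B\}$.

Remove from the copies of~$\Gamma_B$ a tiny neighbourhood of~$e_B$. The $w_B$ remaining arcs are the \emph{turns} of~$B$. Inside this neighbourhood, join the end of each turn to the beginning of the next turn inwards, and join the end of the innermost turn to the beginning of the outermost one. This creates $w_B-1$ crossings, and produces one closed curve, the \emph{spiral} of~$B$. Finally, form the connected sum of each spiral with~$\beta$, using a thin strip along the free radius. If the orientations require it, we let the two sides of the strip cross once.

The result is a single oriented closed curve~$\gamma$, of which every turn is a subarc. We also regard the turns as disjoint arcs of the parameter circle~$S^1$. The number of crossings is $n=O(m^2\ell^2)$, and the construction takes time polynomial in $m$ and~$\ell$.

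\subsection{A satisfying set gives a short untangling}

To \emph{retract} an index~$B$ means to push its $w_B$ turns back from the tip, through~$D_B$, until they only run around the bulge of its base peg.

Suppose that every lock of~$B$ has a support which is already retracted. Outside the bulge of the base peg, the other strands of the curve then meet~$D_B$ in pairwise disjoint arcs, each separating the base peg from the tip. The arc closest to the tip bounds an empty bigon with the innermost turn of~$B$. We remove this bigon, and then do the same with the other turns, from the inside out. Repeating this for each arc, we retract~$B$ by moves $2\to0$ alone.

\begin{prop}\label{P:upper}
The curve $\gamma$ can be untangled in the plane by a monotone sequence of at most $4k^3\mu(\Phi)+n$ moves.
\end{prop}

\begin{proof}
Let $T$ be a satisfying set with $\mu(\Phi)$ elements, and let $x\in T$. The only lock of~$x$ is $[x',x'';x]$. There, $2k$ strands of~$x'$ and $2k$ strands of~$x''$ run from one side of~$D_x$ to the other, forming a flat braid with $4k^2$ crossings. The first crossing of this braid bounds an empty triangle with the innermost turn of~$x$. We push it out of~$D_x$, across the $k$ turns of~$x$, by $k$ moves $3\to3$. We treat the other crossings in the same way, in order. After $4k^3$ moves, the bands of $x'$ and~$x''$ cross each other just outside~$D_x$, and $x$ can be retracted by moves $2\to0$. We do this for every $x\in T$.

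No further move $3\to3$ is needed. By~(P4), we can retract the true gates, in the order in which they occur in the circuit. The output~$g_0$ is one of them. By~(P5), we can next retract the rails. Every anchor has a rail as a support, so we can then retract the other frames. We continue with all the indices $x'$ and~$x''$, then the remaining variables, and then the remaining gates, in order.

The spirals are now pairwise disjoint, and each one surrounds an empty disc. Moves $1\to0$ remove their crossings, from the inside out, and then the crossings in the strips. The resulting curve is simple. We have used $4k^3\mu(\Phi)$ moves $3\to3$. Each of the other moves decreased the number of crossings, so there were at most~$n$ of them.
\end{proof}

\subsection{A short untangling gives a satisfying set}

It remains to prove the lower bound.

\begin{prop}\label{P:lower}
If a sequence untangling~$\gamma$, in an oriented surface containing the plane, has $L$ moves $3\to3$, then $60L\geqslant\min\{k^3\mu(\Phi),\,k^2\ell\}$.
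\end{prop}

We argue by contradiction. Until the end of the proof we fix a sequence with
\begin{equation}\label{E:short}
60L<\min\{k^3\mu(\Phi),\,k^2\ell\},
\end{equation}
together with the data given by Lemma~\ref{L:traces}.

Suppose that we select one turn of each index. A crossing between two selected turns is called \emph{selected}. A \emph{conflict} is a pair in~$\mathcal P$ consisting of two selected crossings of different types. A conflict \emph{involves} the three or four indices which occur in these types.

\begin{lem}\label{L:sample}
The turns can be selected so that no conflict involves a heavy index, and so that there are fewer than $\mu(\Phi)/4$ conflicts.
\end{lem}

\begin{proof}
Select the turns independently and uniformly at random. A given pair in~$\mathcal P$ can only become a conflict if prescribed turns of at least three different indices are selected. This has probability at most $1/k^3$, and at most $1/(k^2\ell)$ if one of the indices is heavy. Hence the first requirement fails with probability at most $12L/(k^2\ell)$. By Markov's inequality, the second fails with probability at most $48L/(k^3\mu(\Phi))$. By~\eqref{E:short}, the sum of these two numbers is smaller than~$1$.
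\end{proof}

We fix such a selection. We identify the selected turn of~$B$ with $\Gamma_B$ cut open at~$e_B$, and the selected crossings with the crossings between the curves~$\Gamma_B$. This identification respects the order of the crossings along each curve.

Let $T$ be the set of variables~$x$ such that one of $x,x',x''$ is involved in a conflict. Then $|T|<\mu(\Phi)$, so $T$ does not satisfy~$\Phi$. Let $S$ be the set consisting of
\begin{itemize}
\item all frames,
\item the indices $x,x',x''$ with $x\notin T$,
\item the gates which are false when exactly the variables of $T$ are true.
\end{itemize}
No conflict involves an index of~$S$. We call a peg \emph{active} if its three indices belong to~$S$.

\begin{lem}\label{L:active}
Let $B\in S$. The base peg of~$B$, its four anchors, and at least one lock of~$B$ are active.
\end{lem}

\begin{proof}
Apart from~$B$, the base peg and the anchors involve only frames. If $B$ is light, its lock~(P3) is active. If $B$ is a false gate $a\vee b$, then both $a$ and~$b$ lie in~$S$. If $B$ is a false gate $a\wedge b$, then at least one of them does. In either case a lock~(P4) is active. If $B$ is a frame, its lock~(P5) is active, because $g_0$ is false.
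\end{proof}

We call a selected crossing \emph{protected} if it is a corner of an active peg, or a collar crossing of an index of~$S$. Let $h_0$ be the least height of a protected crossing. We call a selected crossing \emph{low} if its type is contained in~$S$ and its height is at most~$h_0$. By definition, some protected crossing is low. We shall show that none is.

\begin{lem}\label{L:barrier}
Let $u$ be a passage of a low crossing~$z$. The interior of~$I(u)$ contains no passage of a protected crossing whose type differs from that of~$z$.
\end{lem}

\begin{proof}
Let $y$ be such a protected crossing. The pair $\{y,z\}$ is not a conflict, so it does not belong to~$\mathcal P$. Lemma~\ref{L:traces}(iii) gives $h(y)<h(z)\leqslant h_0$, against the definition of~$h_0$.
\end{proof}

\begin{lem}\label{L:collar}
No collar crossing of an index $B\in S$ is low.
\end{lem}

\begin{proof}
Suppose that a collar crossing of~$B$, of type $\{B,Q\}$, is low. Let $u$ be its passage on the selected turn of~$Q$, and let $J$ be the arc of this turn given by Lemma~\ref{L:picture}(iv). By Lemma~\ref{L:active}, the endpoints of~$J$ are passages of protected crossings. Their types do not contain~$B$. Since $u$ is an endpoint of~$I(u)$, Lemma~\ref{L:barrier} gives $I(u)\subset J$. All turns of an index are oriented alike, so Lemma~\ref{L:picture}(iv) shows that all passages of~$\gamma$ in~$J$, selected or not, have the same sign. Thus $u$ and~$u^*$ have the same sign, contradicting Lemma~\ref{L:traces}(i).
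\end{proof}

In general, a homotopy may cancel a selected crossing against a crossing between entirely different turns. The next lemma excludes this for low crossings.

\begin{lem}\label{L:confined}
Let $y$ be a low crossing. For each passage~$u$ of~$y$, the arc $I(u)$ is contained in the selected turn which contains~$u$. Consequently $y^*$ is a selected crossing of the same type as~$y$, and $y^*\neq y$.
\end{lem}

\begin{proof}
Let $u$ lie on the selected turn of~$A$. By Lemma~\ref{L:collar}, $y$ is not a collar crossing of~$A$. By Lemma~\ref{L:picture}(iii), this turn therefore contains passages of protected crossings of two different types before~$u$, and likewise after~$u$. On each side, at least one of these types differs from the type of~$y$. The first claim now follows from Lemma~\ref{L:barrier}. Applying it to both passages of~$y$, we see that $y^*$ is a crossing between the same two turns as~$y$. Its passage on the turn of~$A$ is $u^*\neq u$, so $y^*\neq y$.
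\end{proof}

\begin{lem}\label{L:pairs}
Let $z$ be a low crossing of type $\{A,A'\}$, let $u$ be its passage on the selected turn of~$A$, and let $C\in S\setminus\{A,A'\}$. Let $Y(u,C)$ be the set of selected crossings of type $\{A,C\}$ which have a passage in the interior of~$I(u)$. Then all elements of $Y(u,C)$ are low, and $y\mapsto y^*$ is an involution of $Y(u,C)$ without fixed points.
\end{lem}

\begin{proof}
Let $y\in Y(u,C)$. The types of $y$ and~$z$ are different and contained in~$S$, so $\{y,z\}\notin\mathcal P$. By Lemma~\ref{L:traces}(iii), $y$ is low and $y^*$ has a passage in the interior of~$I(u)$. By Lemma~\ref{L:confined}, $y^*$ is selected, of type $\{A,C\}$, and different from~$y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:lower}]
Let $z$ be a protected crossing of height~$h_0$. By Lemma~\ref{L:collar}, it is a corner of an active peg $p=[A,A';B]$. Let $u$ be its passage on the selected turn of~$A$. By Lemma~\ref{L:confined}, $z^*$ is another point of $\Gamma_A\cap\Gamma_{A'}$, and $I(u)$ is the arc of~$\Gamma_A$ from $z$ to~$z^*$ which avoids~$e_A$.

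This arc meets~$\Gamma_B$ in the set $Y(u,B)$, which has even cardinality by Lemma~\ref{L:pairs}. Since $z$ lies in~$D_B$, so does~$z^*$. By Lemma~\ref{L:picture}(i), $z^*$ is a corner of~$p$. Two different corners lie on opposite sides of the band of at least one support. Exchanging the names $A$ and~$A'$ if necessary, and choosing $u$ accordingly, we may suppose that this support is~$A$. By Lemma~\ref{L:picture}(ii), the arc~$I(u)$ and the segment from $z$ to~$z^*$ bound a disc $E\subset D_A$ which contains the squares of all locks of~$A$ in its interior.

By Lemma~\ref{L:active}, the index~$A$ has an active lock $[C,C';A]$. We name its supports so that $C\neq A'$, and we choose a corner~$z_1$ of this lock. By Lemma~\ref{L:picture}(i), the curve~$\Gamma_C$ avoids the square of~$p$. Hence it crosses the boundary of~$E$ exactly at the points of $Y(u,C)$. Now travel along~$\Gamma_C$, starting at~$e_C$. The point~$e_C$ is outside~$E$, and $z_1$ is inside. So an \emph{odd} number of elements of $Y(u,C)$ come before~$z_1$.

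On the other hand, let $y\in Y(u,C)$, and let $v$ be its passage on the selected turn of~$C$. The crossing~$y$ is low, so $I(v)$ is the arc of this turn between $y$ and~$y^*$. The crossing~$z_1$ is protected, and its type $\{C,C'\}$ differs from $\{A,C\}$. By Lemma~\ref{L:barrier}, it does not lie between $y$ and~$y^*$. Therefore the involution of Lemma~\ref{L:pairs} preserves the set of elements of $Y(u,C)$ which come before~$z_1$, and their number is \emph{even}. This contradiction shows that \eqref{E:short} is impossible.
\end{proof}

Together with Proposition~\ref{P:upper} and the bound $n=O(m^2\ell^2)$, this proves Theorem~\ref{T:curve}.

\begin{qu}\rm
What is the infimum of the exponents~$\delta$ for which $H(\gamma)$ can be approximated within a factor~$O(n^\delta)$ in polynomial time? If $\mathrm P\neq\mathrm{NP}$, it lies between $1/100$ and~$1/2$, by Theorem~\ref{T:main} and~\cite{ce}. We have not tried to optimize the lower value.
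\end{qu}

\begin{qu}\rm
Homotopy moves are closely related to the electrical transformations of plane graphs~\cite{ce}. Is the least number of electrical transformations needed to reduce a plane graph also hard to approximate? Proposition~\ref{P:upper} does not carry over, because the electrical counterpart of the move $2\to0$ leaves a crossing behind.
\end{qu}

\section{Proofs of Theorems~\ref{T:circuit} and~\ref{T:main}}\label{S:final}

We first construct the circuit, and then check the parameters of the reduction stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{T:circuit}]
By Bertrand's postulate there is a prime~$q$ with $8\nu K^2\leqslant q\leqslant16\nu K^2$. We regard a binary word $w=w_1\ldots w_i$, with $i\leqslant\nu$, as an assignment of the first $i$ variables of~$\varphi$. We consider the following functions from such words to the field~$\mathbb F_q$, which we call \emph{tests}:
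\begin{itemize}
\item for each $\alpha\in\mathbb F_q$, the fingerprint $P_\alpha(w)=w_1+w_2\alpha+\cdots+w_i\alpha^{i-1}$;
\item for each clause $\kappa$ of $\varphi$, the function $V_\kappa$ which equals~$1$ if $w$ makes some literal of~$\kappa$ true, and $0$ otherwise.
\end{itemize}
There are at most $2q$ tests, and they all vanish on the empty word. For each test~$U$ there are explicit maps $U_i\colon\mathbb F_q\times\{0,1\}\to\mathbb F_q$ such that $U(wb)=U_i(U(w),b)$ for every word~$w$ of length~$i-1$ and every bit~$b$.

Two different words of the same length have the same fingerprint for fewer than $\nu$ values of~$\alpha$. Hence, if $X$ is a set of at most $2K$ words of the same length, then
\begin{equation}\label{E:hash}
\#\{\alpha\in\mathbb F_q\mid P_\alpha\text{ is not injective on }X\}\leqslant2K^2\nu\leqslant q/4 .
\end{equation}

\smallskip\noindent{\it The circuit.}
There is one variable $x_{i,\alpha,u}$ for each $1\leqslant i\leqslant\nu$ and each $\alpha,u\in\mathbb F_q$. For the moment we allow constants, and gates with any number of inputs. For all tests $U,V$ and all $r,s\in\mathbb F_q$, let $G_0(U,V;r,s)$ be true if $r=s=0$, and false otherwise. For $1\leqslant i\leqslant\nu$, put
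$$G_i(U,V;r,s)=\bigwedge_{\alpha\in\mathbb F_q}\ \bigvee_{b,r',s',u}\Bigl(x_{i,\alpha,u}\wedge G_{i-1}(U,P_\alpha;r',u)\wedge G_{i-1}(V,P_\alpha;s',u)\Bigr).$$
The disjunction runs over all bits~$b$ and all $r',s',u\in\mathbb F_q$ such that $U_i(r',b)=r$ and $V_i(s',b)=s$. Finally put
$$\Phi_0=\bigwedge_{\alpha\in\mathbb F_q}\ \bigvee_{u\in\mathbb F_q}\ \bigwedge_\kappa G_\nu(V_\kappa,P_\alpha;1,u),$$
and let $\Phi$ be the disjunction of~$\Phi_0$ with the conjunction of all the variables.

For fixed $i,U,V,\alpha$, the disjunctions belonging to the various pairs $(r,s)$ have $2q^3$ terms altogether. So the total number of wires is $O(\nu q^6)$. The set of all variables satisfies~$\Phi$, and every satisfying set contains a variable $x_{\nu,\alpha,u}$ for each~$\alpha$. Thus $\Phi$ is equivalent neither to a constant nor to a single variable. After eliminating the constants, splitting the gates into binary ones, and suppressing gates with two equal inputs, we obtain a monotone circuit in the sense of the Introduction, of size $O(\nu q^6)$.

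\smallskip\noindent{\it The satisfiable case.}
Suppose that $w_1\ldots w_\nu$ satisfies~$\varphi$. Make $x_{i,\alpha,u}$ true exactly when $u=P_\alpha(w_1\ldots w_{i-1})$. This uses $\nu q$ variables. By induction on~$i$, the gate $G_i(U,V;r,s)$ is true whenever $r=U(w_1\ldots w_i)$ and $s=V(w_1\ldots w_i)$. Hence $\Phi_0$ is true, and $\mu(\Phi)\leqslant\nu q$.

\smallskip\noindent{\it The converse.}
Suppose that $T$ satisfies~$\Phi$ and that $|T|\leqslant Kq/2$. We must show that $\varphi$ is satisfiable. Since $Kq/2<\nu q^2$, the set~$T$ does not contain all the variables, so it satisfies~$\Phi_0$.

We claim that for $0\leqslant i\leqslant\nu$ there is a set~$X_i$ of at most $2K$ words of length~$i$ with the following property: whenever a gate $G_i(U,V;r,s)$ is true, some $w\in X_i$ has $U(w)=r$ and $V(w)=s$.

For~$X_0$ we take the set containing only the empty word. Suppose that $X_{i-1}$ has been found. There are fewer than $q/2$ values of~$\alpha$ for which $T$ contains more than~$K$ of the variables $x_{i,\alpha,u}$. By~\eqref{E:hash}, we can choose a value of~$\alpha$ which is not one of these, and for which $P_\alpha$ is injective on~$X_{i-1}$. Put
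$$X_i=\{\,wb\mid w\in X_{i-1},\ b\in\{0,1\},\ x_{i,\alpha,P_\alpha(w)}\in T\,\}.$$
The two conditions on~$\alpha$ give $|X_i|\leqslant2K$. Suppose that $G_i(U,V;r,s)$ is true. Then the disjunction belonging to our value of~$\alpha$ has a true term, say the one indexed by $b,r',s',u$. By induction there are $w,w'\in X_{i-1}$ with
$$U(w)=r',\qquad V(w')=s',\qquad P_\alpha(w)=u=P_\alpha(w').$$
Injectivity gives $w=w'$. As $x_{i,\alpha,u}\in T$, the word~$wb$ belongs to~$X_i$, and it satisfies $U(wb)=r$ and $V(wb)=s$. This proves the claim.

Finally, choose $\alpha$ such that $P_\alpha$ is injective on~$X_\nu$. Since $\Phi_0$ is true, there is some~$u$ such that $G_\nu(V_\kappa,P_\alpha;1,u)$ is true for every clause~$\kappa$. By the claim, each clause is satisfied by a word of~$X_\nu$ with fingerprint~$u$. There is only one such word, so it satisfies~$\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
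We may suppose that $\varphi$ has at least one clause, and we use the notation of the reduction. The numbers $K,q,m,k,\ell$ are bounded by polynomials in~$\nu$, so the reduction takes polynomial time. By the choice of $k$ and~$\ell$,
$$n\leqslant c\,m^2\ell^2=c\,m^2K^2q^2k^2=k^3 .$$

If $\varphi$ is satisfiable, then $\mu(\Phi)\leqslant\nu q$. Theorem~\ref{T:curve}(i) provides a monotone untangling of length at most $4\nu qk^3+k^3\leqslant M$.

If $\varphi$ is not satisfiable, then $\mu(\Phi)>Kq/2$. Moreover $k^2\ell=Kqk^3$. By Theorem~\ref{T:curve}(ii), the number of moves $3\to3$ in any untangling is at least
$$\frac{Kqk^3}{120}=\frac{K}{600\,\nu}\,M=\frac{\nu^{19}}{600}\,M .$$
Now $m=O(\nu q^6)$ and $q=O(\nu K^2)$, so
$$n\leqslant k^3=O(m^6K^6q^6)=O(\nu^6K^6q^{42})=O(\nu^{48}K^{90})=O(\nu^{1848}).$$
Therefore $n^{1/100}<\nu^{19}/600$ as soon as $\nu$ exceeds an absolute constant, and this is the constant which we use in step~(1). This proves (i) and~(ii).

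Finally, any number between $H(\gamma)$ and $n^{1/100}H(\gamma)$ is at most $n^{1/100}M$ if $\varphi$ is satisfiable, and exceeds $n^{1/100}M$ otherwise. An algorithm computing such a number would thus decide satisfiability.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aicardi} F. Aicardi, \emph{Tree-like curves}, in: Singularities and Bifurcations, Adv. Soviet Math. 21, Amer. Math. Soc., 1994, 1--31.

\bibitem{abmp} M. Alekhnovich, S. Buss, S. Moran, T. Pitassi, \emph{Minimum propositional proof length is NP-hard to linearly approximate}, J. Symbolic Logic 66 (2001), 171--191.

\bibitem{arnold} V. I. Arnold, \emph{Topological Invariants of Plane Curves and Caustics}, University Lecture Series 5, Amer. Math. Soc., 1994.

\bibitem{bk} L. Barto, M. Kozik, \emph{Combinatorial gap theorem and reductions between promise CSPs}, Proc. ACM--SIAM Symposium on Discrete Algorithms (SODA 2022), 1204--1220.

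\bibitem{cs} J. S. Carter, M. Saito, \emph{Knotted Surfaces and Their Diagrams}, Math. Surveys Monogr. 55, Amer. Math. Soc., 1998.

\bibitem{ce} H.-C. Chang, J. Erickson, \emph{Untangling planar curves}, Discrete Comput. Geom. 58 (2017), 889--920; arXiv:1702.00146.

\bibitem{ds} I. Dinur, S. Safra, \emph{On the hardness of approximating label-cover}, Inform. Process. Lett. 89 (2004), 247--254.

\bibitem{ft} R. Fenn, P. Taylor, \emph{Introducing doodles}, in: Topology of Low-Dimensional Manifolds, Lecture Notes in Math. 722, Springer, 1979, 37--43.

\bibitem{kr} R. M. Karp, M. O. Rabin, \emph{Efficient randomized pattern-matching algorithms}, IBM J. Res. Develop. 31 (1987), 249--260.

\bibitem{khovanov} M. Khovanov, \emph{Doodle groups}, Trans. Amer. Math. Soc. 349 (1997), 2297--2315.

\bibitem{kt} D. Koenig, A. Tsvietkova, \emph{NP-hard problems naturally arising in knot theory}, Trans. Amer. Math. Soc. Ser. B 8 (2021), 420--441; arXiv:1809.10334.

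\bibitem{lrt} C. Legrand-Duchesne, A. Rai, M. Tancer, \emph{Parameterized complexity of untangling knots}, arXiv:2111.05001.

\bibitem{mrst} A. de Mesmay, Y. Rieck, E. Sedgwick, M. Tancer, \emph{The unbearable hardness of unknotting}, Adv. Math. 381 (2021), 107648.

\bibitem{steinitz} E. Steinitz, H. Rademacher, \emph{Vorlesungen \"uber die Theorie der Polyeder}, Springer, 1934.

\end{thebibliography}
\end{document}
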